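\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,total={5.5in,8in}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\normmul}[1]{\lVert #1\rVert_{\mathrm m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\DeclareMathOperator{\block}{block}

\title{\large\bf A covering proof of the characterization\\ of idempotent Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Beke, Goh, Hatami, Jaffe, and Naylor that a boolean matrix of Schur multiplier norm at most $\gamma$ is a signed sum of $2^{O(\gamma^4)}$ contractive idempotent Schur multipliers.

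The proof combines a covering lemma for integer-valued functions with the choice of a maximal packing. Once the matrix has been factored through a Hilbert space, the only geometric step is to expand $\norm{w-su}^2$. No averages or convex hulls are taken, and the argument applies directly to infinite matrices.
\end{abstract}

\section{Introduction}

By the idempotent theorem of Cohen~\cite{Coh60} and Host~\cite{Hos86}, every idempotent in the Fourier--Stieltjes algebra of a locally compact group can be assembled from finitely many contractive ones by addition and subtraction. Green and Sanders~\cite{GS08} made the abelian case quantitative. Katavolos and Paulsen~\cite{KP05} asked whether the algebra of Schur multipliers has the same property, and Beke, Goh, Hatami, Jaffe, and Naylor~\cite{BGHJN} recently showed that it does. The purpose of this paper is to give a simpler proof of their theorem.

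Consider matrices indexed by $X\times Y$, where $X$ and $Y$ are at most countable, and write $\circ$ for the entrywise product. A matrix $A$ is a \emph{Schur multiplier} if $T\mapsto A\circ T$ is a bounded map on the space of bounded operators $\ell_2(Y)\to\ell_2(X)$. The norm of this map is denoted by $\normmul A$, and $A$ is \emph{contractive} if $\normmul A\le1$. The map is \emph{idempotent} exactly when $A$ is boolean.

\begin{theorem}[{\cite[Theorem 1.1]{BGHJN}}]\label{thm:main}
If $A$ is an idempotent Schur multiplier and $\normmul A\le\gamma$, then there are contractive idempotent Schur multipliers $B_1,\ldots,B_L$ and signs $\sigma_1,\ldots,\sigma_L\in\{-1,1\}$ such that
\[
A=\sum_{i=1}^L\sigma_iB_i\qquad\text{and}\qquad L\le 2^{C\gamma^4},
\]
where $C$ is an absolute constant.
\end{theorem}

We obtain $C=143$. As in~\cite{BGHJN}, the proof covers every integer matrix that is entrywise close enough to a multiplier of norm at most $\gamma$; see Theorem~\ref{thm:general}.

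\paragraph{Previous work.}
For finite boolean matrices of bounded multiplier norm, Balla, Hambardzumyan, and Tomon~\cite{BHT25} found large constant submatrices, and Goh and Hatami~\cite{GH25a} found a contractive idempotent occupying a constant proportion of the support. Goh and Hatami~\cite{GH25b} also obtained the bound $L\le2^{O(\gamma^7)}(\log n)^2$ for $n\times n$ matrices. Their argument brought to this problem both the almost integer-valued functions of Green and Sanders and the analysis of the perceptron algorithm.

The dependence on $n$ was removed in~\cite{BGHJN}, at first with exponent $O(\gamma^6)$. Carenini~\cite{Car26} lowered the exponent to $O(\gamma^4)$ by a martingale argument and proved an equivariant version; we know that work only through the account in~\cite{BGHJN}. The revised proof in~\cite{BGHJN} also reaches $O(\gamma^4)$, and it is the simplest earlier proof of which we are aware.

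\paragraph{Comparison with the earlier proof.}
We retain the outer induction of~\cite{BGHJN}. Each round expresses a matrix through one matrix with sparse rows and two matrices of smaller norm, while the permitted distance from the integers is tripled. Our contribution is a different way to carry out a round.

In~\cite{BGHJN}, one finds a large set of column vectors that is nearly constant in every direction, by an induction on convex hulls. The average $z$ of this set is shown to be almost integral, and its length is bounded from both sides. One then selects a column $v$ for which both terms of $v=z+(v-z)$ are short, removes it, and repeats until the remaining matrix is sparse. Infinite matrices are reached by compactness.

Here we never split a column into two short pieces. If two columns $f$ and $p$ are near a common integer-valued centre $g$, we write
\[
f=p+(f-g)-(p-g).
\]
The centre cancels, so it need not be short, nor an average of columns. It is therefore enough to cover the columns that are nonzero in a given row by a few balls with \emph{arbitrary} integer-valued centres, and a two-case recursion does this. A maximal family of columns with no two in a common ball is then automatically sparse. This replaces all the steps in the preceding paragraph. The maximal family need not respect the symmetries of $A$, so we do not recover Carenini's equivariant theorem.

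\paragraph{Contractive idempotents and blocky matrices.}
A boolean matrix $B$ is \emph{blocky} if its support is a union of rectangles $X_i\times Y_i$, where the $X_i$ are disjoint and so are the $Y_i$. In that case $B\circ T$ is a direct sum of submatrices of $T$, whence $\normmul B\le1$. (The converse, due to Livshits~\cite{Liv95}, will not be needed.) Write $\block(A)$ for the fewest terms in an expression of $A$ as a signed sum of blocky matrices. Then $\block(0)=0$ and
\[
\block(A\pm A')\le\block(A)+\block(A'),
\]
and our task is to show that $\block(A)\le2^{C\gamma^4}$.

\paragraph{A note on notation.}
Columns of integer matrices are regarded as elements of $\ZZ^X$. A \emph{translate} of $F\subseteq\ZZ^X$ is a set $g+F$ with $g\in\ZZ^X$, and $F\pm F'=\{f\pm f':f\in F,\ f'\in F'\}$. For both functions and matrices, $\norm{\cdot}_\infty$ is the supremum of the absolute values of the entries.

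\paragraph{Statement regarding artificial intelligence.}
This paper, including its proofs, was produced by a large language model.

\section{The key lemma}\label{sec:key}

This section introduces the sets that we shall cover and states the covering lemma. The only result that we use without proof is Grothendieck's classical factorization of Schur multipliers, which is also the starting point of~\cite{BGHJN}.

\begin{proposition}[{see \cite[Theorem 5.1]{Pis01}}]\label{prop:factor}
If $M\in\RR^{X\times Y}$ and $\normmul M\le\gamma$, then there are vectors $u_x$ and $v_y$ in a real Hilbert space such that
\[
M(x,y)=\ip{u_x}{v_y},\qquad\norm{u_x}\le1,\qquad\norm{v_y}\le\gamma
\]
for all $x\in X$ and $y\in Y$.
\end{proposition}

(The real form follows from the complex one by taking the real part of the inner product.)

Fix a real Hilbert space $H$ and vectors $u_x\in H$, for $x\in X$, of length at most $1$. For $v\in H$, let $Uv$ be the function $x\mapsto\ip{u_x}{v}$. Given $c\in H$, $t\in\RR$, and $\eps>0$, put
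\[
S_\eps(c,t)=\bigl\{f\in\ZZ^X:\norm{f-Uv}_\infty\le\eps\text{ for some $v\in H$ with }\norm{v-c}^2\le t\bigr\}.
\]
We call such a vector $v$ a \emph{witness} for $f$, and think of $S_\eps(c,t)$ as a ball with centre $c$ and squared radius $t$. It increases with $t$ and is empty for $t<0$.

If the centre predicts some value of $f$ badly, then $f$ lies in a smaller ball. This is the update step of the perceptron algorithm~\cite{Nov62}.

\begin{lemma}\label{lem:step}
Let $f\in S_\eps(c,t)$, $x\in X$, $\sigma\in\{-1,1\}$, and $s>0$. If
$\sigma\bigl(f(x)-\ip{u_x}{c}\bigr)\ge s+\eps$,
then $f\in S_\eps(c+\sigma su_x,\,t-s^2)$.
\end{lemma}

\begin{proof}
A witness $v$ for $f$ satisfies $\sigma\ip{u_x}{v-c}\ge s$, so
\[
\norm{v-c-\sigma su_x}^2=\norm{v-c}^2-2s\sigma\ip{u_x}{v-c}+s^2\norm{u_x}^2\le t-s^2.\qedhere
\]
\end{proof}

The key lemma says that a ball with any centre is covered by a bounded number of integer translates of a ball centred at the origin, provided that the error is allowed to triple.

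\begin{lemma}[Key lemma]\label{lem:key}
Let $0<\eps\le1/6$. For all $c\in H$ and $t\in\RR$, the set $S_\eps(c,t)$ can be covered by at most $\eps^{-18t}$ translates of $S_{3\eps}(0,t)$.
\end{lemma}

Its proof is in Section~\ref{sec:keyproof}. We first show how it yields the theorem.

\section{Proof of the main theorem}\label{sec:main}

For $P\subseteq\ZZ^X$, let $D(P)=\sup_{x\in X}\sum_{p\in P}|p(x)|$. The blocky matrices in our decomposition all come from the following observation of Goh and Hatami.

\begin{lemma}[{\cite[Lemma 4.1]{GH25b}}]\label{lem:sparse}
If $D(P)<\infty$ and every column of a matrix $R$ belongs to $P$, then $\block(R)\le2D(P)$.
\end{lemma}

\begin{proof}
A blocky matrix stays blocky when columns are deleted or repeated, so we may assume that each member of $P$ occurs exactly once in $R$. Write each row of the positive part of $R$ as a sum of at most $D(P)$ standard basis vectors. Let $B_i$ be the matrix that has in each row the $i$th of these vectors, or zero if there is none. The columns of $B_i$ have disjoint supports, so $B_i$ is blocky, and the positive part equals $B_1+\cdots+B_{D(P)}$. The negative part is treated in the same way.
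\end{proof}

The induction runs through the sets
\[
F_k=S_{\eps_k}(0,k/2),\qquad\text{where }\eps_k=3^{-k-1}\text{ and }k=0,1,2,\ldots.
\]
Each of them contains $0$, and $F_0=\{0\}$. To pass from $F_k$ to $F_{k-1}$, we use the maximal packing argument from Ruzsa's covering lemma~\cite{Ruz99}.

\begin{lemma}\label{lem:packing}
For every $k\ge1$ there is a set $P\subseteq F_k$ such that
\[
F_k\subseteq P+F_{k-1}-F_{k-1}\qquad\text{and}\qquad D(P)\le2k\cdot3^{9(k^2-1)}.
\]
\end{lemma}

\begin{proof}
By Zorn's lemma, choose a maximal set $P\subseteq F_k$ such that no translate of $F_{k-1}$ contains two distinct members of $P$. By maximality, each $f\in F_k$ lies in a common translate $g+F_{k-1}$ with some $p\in P$, possibly with $p=f$. The identity $f=p+(f-g)-(p-g)$ gives the first assertion.

Now fix $x\in X$ and a sign $\sigma$. Since $1\ge3/4+\eps_k$ and $(3/4)^2\ge1/2$, Lemma~\ref{lem:step} gives
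\[
\{p\in P:\sigma p(x)\ge1\}\subseteq S_{\eps_k}\bigl(\tfrac34\sigma u_x,\,(k-1)/2\bigr).
\]
By Lemma~\ref{lem:key}, the right-hand side is covered by at most $\eps_k^{-9(k-1)}=3^{9(k^2-1)}$ translates of $S_{3\eps_k}(0,(k-1)/2)=F_{k-1}$. Each translate contains at most one member of $P$. Counting both signs, at most $2\cdot3^{9(k^2-1)}$ members of $P$ are nonzero at $x$, and each satisfies $|p(x)|\le\sqrt{k/2}+\eps_k\le k$.
\end{proof}

Theorem~\ref{thm:main} with $C=143$ follows by taking $M=A$ in the next statement, since $3^{90}<2^{143}$. The statement also contains the almost-integer version \cite[Theorem 3.3]{BGHJN}.

\begin{theorem}[Generalized main theorem]\label{thm:general}
Let $\gamma>0$, $A\in\ZZ^{X\times Y}$, and $M\in\RR^{X\times Y}$. If $\normmul M\le\gamma$ and $\norm{A-M}_\infty\le9^{-\gamma^2-1}$, then
\[
\block(A)\le3^{90\gamma^4}.
\]
\end{theorem}

\begin{proof}
Factor $M$ as in Proposition~\ref{prop:factor}, and use the resulting vectors $u_x$ to define the sets $F_k$. Let $b_k$ be the supremum of $\block(Q)$ over all $Q\in\ZZ^{X\times Y}$ whose columns lie in $F_k$. We claim that $b_k\le3^{10k^2}$.

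We have $b_0=0$. For $k\ge1$, Lemma~\ref{lem:packing} lets us write any such matrix, column by column, as $Q=R+Q'-Q''$, where the columns of $R$ lie in $P$ and those of $Q'$ and $Q''$ lie in $F_{k-1}$. By Lemma~\ref{lem:sparse} and induction,
\[
b_k\le2D(P)+2b_{k-1}\le4k\cdot3^{9(k^2-1)}+2\cdot3^{10(k-1)^2}\le6\cdot3^{10(k^2-1)},
\]
where we used $k\le3^{k^2-1}$ and $(k-1)^2\le k^2-1$. This proves the claim.

Take $k=\lceil2\gamma^2\rceil$. Then $\norm{v_y}^2\le k/2$ and $9^{-\gamma^2-1}\le\eps_k$, so $v_y$ witnesses that column $y$ of $A$ lies in $F_k$. Hence $\block(A)\le3^{10k^2}$. We may assume that $A\ne0$, in which case $\gamma\ge\norm M_\infty\ge8/9$. If $\gamma\le1$, then $k=2\le3\gamma^2$, and otherwise $k\le2\gamma^2+1\le3\gamma^2$. In both cases $10k^2\le90\gamma^4$.
\end{proof}

\section{Proof of the key lemma}\label{sec:keyproof}

If $Uc$ is almost integer-valued, we round it. If not, some value $\ip{u_x}{c}$ lies well inside a gap between consecutive integers, and we sort the functions $f$ by the side of the gap on which $f(x)$ falls. Both classes fit into smaller balls. The squared radius drops by $\eps^2$ on the near side and by an absolute constant on the far side, and the latter keeps the count polynomial in $1/\eps$ for fixed $t$. Lopsided recursions of this kind are familiar from the Sauer--Shelah lemma and its analogue in online learning~\cite{BPS09}.

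\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use induction on $\lfloor t/\eps^2\rfloor$, treating all centres $c$ at once. If $t<0$, then there is nothing to cover. Suppose that $t\ge0$, and for each $x\in X$ let $g(x)$ be an integer nearest to $\ip{u_x}{c}$.

Assume first that $\norm{g-Uc}_\infty\le2\eps$. If $v$ is a witness for $f\in S_\eps(c,t)$, then
\[
\norm{(f-g)-U(v-c)}_\infty\le3\eps.
\]
Thus $S_\eps(c,t)\subseteq g+S_{3\eps}(0,t)$, and we have used $1\le\eps^{-18t}$ translates.

Otherwise, there are a point $x\in X$ and a sign $\sigma$ with
\[
2\eps<\sigma\bigl(g(x)-\ip{u_x}{c}\bigr)\le\tfrac12.
\]
For any $f\in\ZZ^X$, the integer $\sigma\bigl(f(x)-g(x)\bigr)$ is either at least $0$ or at most $-1$. Accordingly,
\[
\sigma\bigl(f(x)-\ip{u_x}{c}\bigr)\ge\eps+\eps
\qquad\text{or}\qquad
-\sigma\bigl(f(x)-\ip{u_x}{c}\bigr)\ge\tfrac12\ge\tfrac13+\eps.
\]
Lemma~\ref{lem:step} therefore gives
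\[
S_\eps(c,t)\subseteq S_\eps\bigl(c+\sigma\eps u_x,\,t-\eps^2\bigr)\cup S_\eps\bigl(c-\tfrac13\sigma u_x,\,t-\tfrac19\bigr).
\]
As $1/9\ge\eps^2$, the induction hypothesis applies to both sets on the right. Since $S_{3\eps}(0,t')\subseteq S_{3\eps}(0,t)$ for $t'\le t$, their union is covered by at most
\[
\eps^{-18(t-\eps^2)}+\eps^{-18(t-1/9)}=\eps^{-18t}\bigl(\eps^{18\eps^2}+\eps^2\bigr)
\]
translates of $S_{3\eps}(0,t)$. This is at most $\eps^{-18t}$, because $\eps\le1/6$ implies
\[
\eps^{18\eps^2}\le e^{-2\eps^2}\le\frac1{1+2\eps^2}\le1-\eps^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{BGHJN26}
\small

\bibitem[BGHJN26]{BGHJN}
C.~Beke, M.~K. Goh, H.~Hatami, S.~Jaffe, and D.~Naylor.
A characterization of idempotent Schur multipliers.
arXiv:2607.14316, 2026.

\bibitem[BHT25]{BHT25}
I.~Balla, L.~Hambardzumyan, and I.~Tomon.
Factorization norms and an inverse theorem for MaxCut.
Preprint, 2025.

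\bibitem[BPS09]{BPS09}
S.~Ben-David, D.~P\'al, and S.~Shalev-Shwartz.
Agnostic online learning.
In \textsl{Proceedings of the 22nd Conference on Learning Theory}, 2009.

\bibitem[Car26]{Car26}
Carenini.
Work of 2026, as reported in Sections 1, 4, and 5 of \cite{BGHJN}.

\bibitem[Coh60]{Coh60}
P.~J. Cohen.
On a conjecture of Littlewood and idempotent measures.
\textsl{Amer. J. Math.} 82 (1960), 191--212.

\bibitem[GH25a]{GH25a}
M.~K. Goh and H.~Hatami.
Block structure in boolean matrices of bounded factorization norm.
arXiv:2507.00872, 2025.

\bibitem[GH25b]{GH25b}
M.~K. Goh and H.~Hatami.
Block complexity and idempotent Schur multipliers.
arXiv:2506.21752, 2025.

\bibitem[GS08]{GS08}
B.~Green and T.~Sanders.
A quantitative version of the idempotent theorem in harmonic analysis.
\textsl{Ann. of Math.} 168 (2008), 1025--1054.

\bibitem[Hos86]{Hos86}
B.~Host.
Le th\'eor\`eme des idempotents dans $B(G)$.
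\textsl{Bull. Soc. Math. France} 114 (1986), 215--223.

\bibitem[KP05]{KP05}
A.~Katavolos and V.~I. Paulsen.
On the ranges of bimodule projections.
\textsl{Canad. Math. Bull.} 48 (2005), 97--111.

\bibitem[Liv95]{Liv95}
L.~Livshits.
A note on 0--1 Schur multipliers.
\textsl{Linear Algebra Appl.} 222 (1995), 15--22.

\bibitem[Nov62]{Nov62}
A.~B.~J. Novikoff.
On convergence proofs on perceptrons.
In \textsl{Proceedings of the Symposium on the Mathematical Theory of Automata}, 1962, 615--622.

\bibitem[Pis01]{Pis01}
G.~Pisier.
\textsl{Similarity Problems and Completely Bounded Maps}, second edition.
Lecture Notes in Mathematics 1618, Springer, 2001.

\bibitem[Ruz99]{Ruz99}
I.~Z. Ruzsa.
An analog of Freiman's theorem in groups.
\textsl{Ast\'erisque} 258 (1999), 323--326.

\end{thebibliography}

\end{document}
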